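\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Ai}{\mathop{\rm Ai}\nolimits}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{roughone}{Theorem $\mathbf{1'}$}
\newtheorem*{roughtwo}{Theorem $\mathbf{2'}$}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short derivation of the asymptotic stage of modulation instability for the nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rybalko and Shepelsky described the long-time behavior of solutions of
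\[
iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0
\]
that approach $Ae^{2iA^2t}$ as $x\to\pm\infty$. They found a plane wave for $|x|>4\sqrt2At$ and a modulated elliptic wave for $0<|x|<4\sqrt2At$, with amplitudes that depend on the initial data. We give one short proof for both regions, including the first correction terms. It uses a single transformation of the Riemann-Hilbert problem, a single scalar function, and exact local parametrices. The plane wave theorem is recovered in full. In the elliptic region we recover the leading term and show that the exponent of the correction, and with it the hypotheses, must be amended.
\end{abstract}

\section{Introduction}
This paper concerns the initial value problem for the focusing nonlocal nonlinear Schr\"odinger (NNLS) equation on a plane wave background:
\begin{subequations}\label{ivp}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2q^2(x,t)\bar q(-x,t)=0,&&x\in\mathbb R,\ t>0,\\
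&q(x,0)=q_0(x),&&x\in\mathbb R,\\
&q(x,t)\to Ae^{2iA^2t},&&x\to\pm\infty.
\end{align}
\end{subequations}
Here $A>0$, and $q_0-A$ is a compactly supported function of bounded variation.

The equation is the integrable $PT$-symmetric model of Ablowitz and Musslimani \cite{AM}. Its inverse scattering transform on a nonzero background is due to Ablowitz, Luo and Musslimani \cite{ALM}. The background is modulationally unstable, and the long-time asymptotics tells what the instability turns into. For the local NLS equation this was determined by Biondini and Mantzavinos \cite{BM}, using the steepest descent method for Riemann-Hilbert (RH) problems \cite{DZ,DVZ} in the form developed in \cite{BV,BKS}. There the initial data enter the leading term only through phases. Rybalko and Shepelsky \cite{RS} found the same regions for \eqref{ivp} and discovered that the modulus of the leading term also depends on $q_0$.

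The proof in \cite{RS}, the only one known to us, treats the two regions separately. It uses three successive transformations in the plane wave region, five in the elliptic region, and three auxiliary scalar functions. At the stationary point of the elliptic region it meets a local problem on eight rays with unbounded entries. The related analyses \cite{BLS,ZGXJ} follow the same general scheme.

Our purpose is to prove these results more simply. In rough form they read as follows, with $\xi=\frac{x}{4t}>0$. Theorems \ref{th1} and \ref{th2} add the correction terms and uniform error bounds.

\begin{roughone}(Plane wave region)
Under Assumptions \ref{as1} and \ref{as2}, for $\xi>\sqrt2A$,
\[
q(\pm x,t)=Ae^{\mp2\Im F_\infty}e^{2i(A^2t+\Re F_\infty)}+o(1),\qquad t\to\infty,
\]
where the complex number $F_\infty=F_\infty(\xi)$ is given by \eqref{Finf}.
\end{roughone}

\begin{roughtwo}(Modulated elliptic wave region)
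Under Assumptions \ref{as1} and \ref{as3}, for $0<\xi<\sqrt2A$,
\[
q(\pm x,t)=(A+\Im\alpha)\,Q_\pm\,e^{\mp2\Im G_\infty}e^{2i(tH_\infty+\Re G_\infty)}+o(1)
\]
as $t\to\infty$ with $\Theta(\eta+\frac12)$ bounded away from zero. Here $\eta=\frac{\Omega t+\omega}{2\pi}-\frac14$ and
\[
Q_+=\frac{\Theta(\eta+\frac12-2v_\infty)\Theta(\frac12)}{\Theta(\eta+\frac12)\Theta(\frac12-2v_\infty)},\qquad
\overline{Q_-}=\frac{\Theta(\eta+\frac12+2v_\infty)\Theta(\frac12)}{\Theta(\eta+\frac12)\Theta(\frac12+2v_\infty)}.
\]
The theta function $\Theta$ and the constants are defined in Section \ref{sec3}. Only the complex numbers $\omega$ and $G_\infty$ depend on $q_0$.
\end{roughtwo}

\begin{remark}
Theorem \ref{th1} is the whole of \cite[Theorem 1]{RS}. Theorem \ref{th2} has the leading term of \cite[Theorem 2]{RS}, but that theorem is not true as printed, and ours differs from it in two respects.
\begin{enumerate}[(i)]
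\item The construction in \cite{RS} divides by the reflection coefficients along two arcs, and by a theta function. We assume explicitly that these do not vanish. Some such hypothesis is necessary: $q_0\equiv A$ meets the printed ones and produces no elliptic wave.
\item The correction is governed by the product $b_1b_2$ of the off-diagonal scattering coefficients, and not by $1+r_1r_2$. So the winding hypothesis of \cite{RS} can be dropped in this region, while the rays on which $b_1b_2$ is negative at the stationary point must be excluded. See Remarks \ref{counter} and \ref{border}.
\end{enumerate}
\end{remark}

\begin{remark}
The simplification has four sources.
\begin{enumerate}[(i)]
\item The Jost matrix is compared directly with one explicit matrix, built from a short table of vectors and one Cauchy integral.
\item The signature table of the phase follows from the maximum principle and a count of endpoints.
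\item The parabolic cylinder parametrix has parameters depending on the spectral variable. It is therefore exact, nothing is estimated inside the discs, and the correction is a residue.
\item A change of basis turns the local problem of the elliptic region into that of the plane wave region.
\end{enumerate}
Several ingredients are borrowed. The phase function and the theta function model are those of \cite{BKS,BM,RS}. Encoding the RH problem by an entire matrix follows Bilman and Miller \cite{BiM}. Organizing it by recessive solutions is customary in isomonodromy theory \cite{FIKN}, and the argument in (ii) is a familiar one for quadratic differentials. The local models come from \cite{Its,DKMVZ}, and the device of a variable exponent from \cite{KKMST,Koz}.
\end{remark}

Section \ref{sec2} recalls the RH problem in the form we need. Section \ref{sec3} carries out the transformation and states the theorems. Appendix A deals with the phase function, and Appendices B and C prove Theorems \ref{th1} and \ref{th2}.

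\section{Inverse scattering transform and the Riemann-Hilbert problem}\label{sec2}
This section contains standard direct scattering theory \cite{ALM}, in the normalization of \cite{RS}. We write $\sigma_j$ for the Pauli matrices and $e_1,e_2$ for the standard basis of $\mathbb C^2$. A matrix with columns $a,b$ is written $(a,b)$. Subscripts $+$ and $-$ on functions of $k$ along an oriented contour denote boundary values from the left and right.

\subsection{Direct scattering}
The Lax pair of the NNLS equation is
\[
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad
\Phi_t+2ik^2\sigma_3\Phi=\bigl(2kU+i\sigma_3(U_x-U^2)\bigr)\Phi,
\]
where $U=\left(\begin{smallmatrix}0&q(x,t)\\-\bar q(-x,t)&0\end{smallmatrix}\right)$. Orient $B=[-iA,iA]$ upward. On $\mathbb C\setminus B$ define
\[
f=(k^2+A^2)^{1/2},\quad w=\Bigl(\frac{k-iA}{k+iA}\Bigr)^{1/4},\quad
\E=\frac12\begin{pmatrix}w+w^{-1}&w-w^{-1}\\w-w^{-1}&w+w^{-1}\end{pmatrix},
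\]
with $f\sim k$ and $w\to1$ at infinity. Then $\E_+=i\E_-\sigma_1$ on $B$. Put $\theta=(2k+4\xi)f$, so that $t\theta=(x+2tk)f$.

The Jost solutions $\Phi_1$ and $\Phi_2$ behave like $e^{iA^2t\sigma_3}\E e^{-it\theta\sigma_3}$ as $x\to-\infty$ and $x\to+\infty$, respectively. The matrices $\Phi_j\E^{-1}$ are entire in $k$. Indeed, for $t=0$ and $(-1)^jx$ large they equal $\E e^{-ixf\sigma_3}\E^{-1}$, the exponential of a matrix linear in $k$, and the Lax pair is polynomial in $k$.

\subsection{Spectral functions}
The scattering matrix
\[
\Phi_2^{-1}\Phi_1=\begin{pmatrix}a_1&-b_2\\b_1&a_2\end{pmatrix},\qquad a_1a_2+b_1b_2=1,
\]
is determined by $q_0$ and is analytic in $\mathbb C\setminus B$. The Volterra equations for $\Phi_j$, after one integration by parts, give as $k\to\infty$
\begin{equation}\label{large}
\begin{gathered}
a_1=1+O(k^{-1})\ \text{ in }\overline{\mathbb C^+},\qquad a_2=1+O(k^{-1})\ \text{ in }\overline{\mathbb C^-},\\
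b_j=O\bigl(|k|^{-1}e^{C|\Im k|}\bigr).
\end{gathered}
\end{equation}

\begin{assumption}\label{as1}
The function $a_1$ has no zeros in $\overline{\mathbb C^+}$, and $a_2$ has none in $\overline{\mathbb C^-}$.
\end{assumption}

Set $r_j=b_j/a_j$ and $\rho=1+r_1r_2=1/(a_1a_2)$. On $(-\infty,0)$ we take the continuous branch of $\ln\rho$ that vanishes at $-\infty$. By \eqref{large}, it is analytic and $O(k^{-2})$ for large $k$ in a strip around this ray.

\subsection{Riemann-Hilbert problem}
Introduce
\[
u_1=e_1+r_1e_2,\qquad u_2=e_2-r_2e_1,\qquad T^+=(u_1,e_2),\qquad T^-=(e_1,u_2).
\]
For $X=e^{-iA^2t\sigma_3}\Phi_2$, the columns of $XT^\pm$ are, up to normalization, the Jost columns that decay at one end of the line when $k\in\mathbb C^\pm$. Their usual large-$k$ expansions show that $X$ solves the following problem.

\medskip\noindent\textbf{Basic RH problem.} \emph{Find $X(k)$ such that $X\E^{-1}$ is entire and}
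\begin{equation}\label{rhp}
M:=XT^\pm e^{it\theta\sigma_3}=I+O(k^{-1}),\qquad k\to\infty,\quad k\in\overline{\mathbb C^\pm}.
\end{equation}
The same expansions give
\begin{equation}\label{rec}
q(x,t)=e^{2iA^2t}\lim_{k\to i\infty}2ikM_{12},\qquad
q(-x,t)=e^{2iA^2t}\,\overline{\lim_{k\to i\infty}2ikM_{21}}.
\end{equation}
The matrix $M$ is that of \cite{RS}. The requirement that $X\E^{-1}$ be entire replaces its jump conditions on $\mathbb R\cup B$ and its growth conditions at $\pm iA$.

There is at most one solution. By Liouville's theorem, $\det X=1$, and for a second solution $\tilde X$ the entire matrix $\tilde XX^{-1}$ equals $I$. Solutions of \eqref{ivp} may blow up, so, as in \cite{RS}, we understand by $q$ the function \eqref{rec} wherever the RH problem is solvable. Solvability is part of what we prove. By \eqref{rec} it suffices to take $x>0$.

\section{Long-time asymptotics}\label{sec3}
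We first set up the objects common to both regions.

\medskip\noindent\textbf{The phase.} If $\xi>\sqrt2A$, put
\[
k_{1,2}=\tfrac12\bigl(-\xi\mp\sqrt{\xi^2-2A^2}\bigr),\qquad k_*=k_1,\qquad\alpha=k_2,\qquad s(k)=k-k_2.
\]
If $0<\xi<\sqrt2A$, put $k_*=k_0$, where
\begin{gather}
\alpha=-k_0-\xi+i\sqrt{A^2+2k_0(k_0+\xi)},\qquad s(k)=\sqrt{(k-\alpha)(k-\bar\alpha)}\sim k,\label{alpha}\\
\int_B\frac{(k-k_0)s(k)}{f_-(k)}\,dk=0,\qquad k_0\in(-\xi,0).\label{k0}
\end{gather}
In both cases let
\[
h(k)=4\int_{iA}^k\frac{(z-k_*)s(z)}{f(z)}\,dz.
\]
For $\xi>\sqrt2A$ this is just $h=\theta$.

\begin{proposition}\label{phase}
\begin{enumerate}[(i)]
\item Equation \eqref{k0} has exactly one root, and this root is smooth in $\xi$.
\item The set $\{\Im h=0\}$ consists of $\mathbb R$, of the following arcs in the second quadrant, and of their mirror images. For $\xi>\sqrt2A$ there are an arc $\ell^+$ from $k_1$ to $\infty$ and an arc from $k_2$ to $iA$. For $\xi<\sqrt2A$ there are an arc $\Sigma^+$ from $k_0$ to $\alpha$, an arc $\ell^+$ from $\alpha$ to $\infty$, and an arc from $\alpha$ to $iA$.
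\item Let $\ell^-,\Sigma^-$ be the mirror images of $\ell^+,\Sigma^+$. Let $\Sigma=\Sigma^-\cup\Sigma^+$ be oriented upward and serve as the cut of $s$, with $\Sigma=\emptyset$ for $\xi>\sqrt2A$. Then $h$ is analytic off $B\cup\Sigma$, $h(\bar k)=\overline{h(k)}$, and
\begin{gather*}
h_++h_-=0\ \text{ on }B,\qquad h_++h_-=\Omega\ \text{ on }\Sigma,\\
h=2k^2+4\xi k+H_\infty+O(k^{-1}),\qquad k\to\infty,
\end{gather*}
with real constants $\Omega=2h(\alpha)$ and $H_\infty$.
\item Let $L^\pm$ be the part of $\mathbb C^\pm$ to the left of $\Sigma^\pm\cup\ell^\pm$. Then $\Im h<0$ in $L^+$ and just to the right of $\Sigma^+$, while $\Im h>0$ just to the right of $\ell^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix A.
\end{proof}

In the elliptic region we assume from now on that $r_1\ne0$ on $\Sigma^+$ and $r_2\ne0$ on $\Sigma^-$, endpoints included. This is part of Assumption \ref{as3} below.

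\medskip\noindent\textbf{The lenses.} Remove a small disc around $k_*$ and, if $\Sigma\ne\emptyset$, small discs around $\alpha$ and $\bar\alpha$. In what remains, open thin non-overlapping lenses on both sides of $(-\infty,k_*)$, on both sides of $\Sigma^\pm$, and on the right of $\ell^\pm$. Their boundaries avoid $B$ and $\{\Im h=0\}$. For large $k$ the unbounded lenses are widened so that their boundaries become the rays $\arg k=\pm\frac{3\pi}4$ and $\arg k=\pm\frac\pi4$, respectively. If $\Sigma\neq\emptyset$, the two lens boundaries in $L^+$ leave the circle around $k_0$ from the same point, and likewise in $L^-$. Define $T$ by the table
\begin{equation}\label{table}
\begin{array}{l|c|c}
&\text{in }\mathbb C^+&\text{in }\mathbb C^-\\\hline
\text{lens of }(-\infty,k_*)&(u_1,\,u_2/\rho)&(u_1/\rho,\,u_2)\\
\text{lens of }\Sigma^\pm,\text{ left half}&(u_1,\,-e_1/r_1)&(e_2/r_2,\,u_2)\\
\text{lens of }\Sigma^\pm,\text{ right half}&(e_1,\,u_1/r_1)&(-u_2/r_2,\,e_2)\\
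\text{rest of }L^\pm,\text{ and lens of }\ell^\pm&(u_1,\,e_2)&(e_1,\,u_2)\\
\text{elsewhere}&I&I
\end{array}
\end{equation}
Since $u_2/\rho=e_2-a_1b_2u_1$ and $u_1/\rho=e_1+a_2b_1u_2$, each entry is analytic where it is used. The table has two properties.
\begin{enumerate}[(a)]
\item We have $\det T=1$. Across a lens boundary, $T$ keeps its first column if $\Im h<0$ there, and its second column if $\Im h>0$.
\item On $(-\infty,k_*)$, $\Sigma^+$ and $\Sigma^-$, the jump $T_-^{-1}T_+$ equals, respectively,
\begin{equation}\label{jumps}
\rho^{\sigma_3},\qquad K:=\begin{pmatrix}0&-1/r_1\\r_1&0\end{pmatrix},\qquad\begin{pmatrix}0&-r_2\\1/r_2&0\end{pmatrix}.
\end{equation}
\end{enumerate}

\noindent\textbf{The outer approximation.} We now build a matrix $Z$ with the jumps \eqref{jumps}. Let $\gamma=f$ in the plane wave region and $\gamma=fs$ in the elliptic region. Let $\mathcal L=(-\infty,k_*)\cup\Sigma$, and set
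\begin{equation}\label{D}
\D(k)=\exp\Bigl\{\frac{\gamma(k)}{2\pi i}\int_{\mathcal L}\frac{\varphi(z)\,dz}{\gamma_+(z)(z-k)}\Bigr\},\quad
\varphi=\begin{cases}\ln\rho&\text{on }(-\infty,k_*),\\ \ln r_1-i\omega&\text{on }\Sigma^+,\\-\ln r_2-i\omega&\text{on }\Sigma^-.\end{cases}
\end{equation}
In the elliptic region, $\omega$ is determined by
\begin{equation}\label{omega}
\int_{\mathcal L}\frac{\varphi(z)}{\gamma_+(z)}\,dz=0.
\end{equation}
The coefficient of $\omega$ is nonzero, being a multiple of a period of $dz/\gamma$. The branches of $\ln r_j$ are fixed in \eqref{branch}. By the Plemelj formula,
\[
\D_+=\rho\,\D_-\ \text{ on }(-\infty,k_*),\qquad \D_+\D_-=1\ \text{ on }B,\qquad \D_+\D_-=e^{\varphi}\ \text{ on }\Sigma.
\]
The endpoint estimates for Cauchy integrals \cite[\S8]{Gak} show that $\ln\D$ is bounded at the branch points and grows at most logarithmically at $k_*$. Finally,
\begin{equation}\label{Ginf}
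\D=e^{-iG_\infty}+O(k^{-1}),\qquad G_\infty=-\frac1{2\pi}\int_{\mathcal L}\frac{z^m\varphi(z)}{\gamma_+(z)}\,dz,
\end{equation}
uniformly as $k\to\infty$, with $m=0$ in the plane wave region and $m=1$ in the elliptic region. To see this, expand $(z-k)^{-1}$ to $m+2$ terms. The remaining Cauchy integral has a density that is $O(1/z)$ and analytic in a strip for large $z$, so it is bounded.

Let $N$ be analytic off $B\cup\Sigma$, with $N(\infty)=I$, with at most fourth-root singularities at the branch points, and with
\begin{equation}\label{model}
N_+=iN_-\sigma_1\ \text{ on }B,\qquad
N_+=N_-\begin{pmatrix}0&-e^{-i(\Omega t+\omega)}\\e^{i(\Omega t+\omega)}&0\end{pmatrix}\ \text{ on }\Sigma.
\end{equation}
Then $\det N=1$. We give $N$ explicitly below; away from the branch points it is bounded uniformly in $t$. The matrix
\begin{equation}\label{Z}
Z=N\D^{\sigma_3}e^{-ith\sigma_3}
\end{equation}
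has exactly the jumps \eqref{jumps} on $\mathcal L$, and $Z_+=iZ_-\sigma_1$ on $B$.

\medskip\noindent\textbf{The transformation.} Put $P=ZT^{-1}$ outside the discs. Inside each disc, $P$ will be a holomorphic matrix of determinant one, chosen in the appendices. Our only transformation is
\begin{equation}\label{E}
E=\mathcal C^{-1}XP^{-1},\qquad\mathcal C=e^{i(G_\infty+t(H_\infty-A^2))\sigma_3}.
\end{equation}
By (b), $P$ has no jump on $\mathcal L$. Near $B$, the matrix $P\E^{-1}$ has no jump and at most square-root singularities, so it is holomorphic. Hence $X\E^{-1}$ is entire if and only if $E$ is analytic off the contour $\hat\Gamma$ of lens boundaries and circles, with
\[
E_+=E_-J,\qquad J=P_-P_+^{-1}\quad\text{on }\hat\Gamma.
\]
We orient the circles clockwise. On them $J=PTZ^{-1}$, with $P$ taken from inside.

On a lens boundary where $\Im h<0$, property (a) gives $T_-^{-1}T_+=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ with $\lambda$ independent of $t$. Therefore
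\[
J=N\begin{pmatrix}1&\lambda\D^2e^{-2ith}\\0&1\end{pmatrix}N^{-1}.
\]
Where $\Im h>0$ we get a lower triangular matrix with $e^{2ith}$ instead. By \eqref{large}, $\lambda=O(e^{C|k|})$ on the rays. Thus, for large $t$,
\begin{equation}\label{expsmall}
J=I+O\bigl(e^{-ct(1+|k|^2)}\bigr)\quad\text{on all lens boundaries}.
\end{equation}

For large $k$, definition \eqref{E} reads
\[
E=\mathcal C^{-1}M\bigl[e^{-it\theta\sigma_3}(T^\pm)^{-1}Te^{it\theta\sigma_3}\bigr]\bigl(\D e^{it(\theta-h)}\bigr)^{-\sigma_3}N^{-1}.
\]
The bracket equals $I$ for $\frac\pi4<|\arg k|<\frac{3\pi}4$. In the other sectors it differs from $I$ by one entry of size $O(|k|^{-1}e^{C|\Im k|-2t|\Im\theta|})$, which is $O(k^{-1})$. The next factor is $\mathcal C+O(k^{-1})$. So \eqref{rhp} is equivalent to $E=I+O(k^{-1})$. If $E_1$ and $N_1$ denote the coefficients of $k^{-1}$ in $E$ and $N$, then \eqref{rec} becomes
\begin{equation}\label{rec2}
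\begin{aligned}
q(x,t)&=e^{2i(tH_\infty+G_\infty)}\,2i(N_1+E_1)_{12},\\
q(-x,t)&=e^{2i(tH_\infty+\overline{G_\infty})}\,\overline{2i(N_1+E_1)_{21}}.
\end{aligned}
\end{equation}

The arcs of Proposition \ref{phase} move continuously with $\xi$. Hence a contour $\hat\Gamma$ chosen for one value of $\xi$ serves all nearby values. It is enough to prove our estimates locally in $\xi$, and uniformity on compact sets follows.

\subsection{Plane wave regions: $|\frac x{4t}|>\sqrt2A$}
Here $N=\E$, $H_\infty=A^2$, and $G_\infty$ equals
\begin{equation}\label{Finf}
F_\infty=\frac1{2\pi}\int_{-\infty}^{k_1}\frac{\ln(1+r_1(z)r_2(z))}{\sqrt{z^2+A^2}}\,dz.
\end{equation}

\begin{assumption}\label{as2}
$|\Im\ln\rho(k_1)|<\pi$.
\end{assumption}

Since $k_1<-A/\sqrt2$, this follows from the winding hypothesis of \cite[Theorem 1]{RS}. Near $k_*$ define $\nu=-\frac1{2\pi}\ln\rho$ and
\begin{equation}\label{beta}
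\beta_+=\frac{r_2\,\Gamma(1+i\nu)}{\sqrt{2\pi}}\,e^{\frac{\pi\nu}2+\frac{i\pi}4},\qquad
\beta_-=\frac{r_1\,\Gamma(1-i\nu)}{\sqrt{2\pi}}\,e^{\frac{\pi\nu}2+\frac{3i\pi}4}.
\end{equation}
Write $\nu_*=\nu(k_*)$, so that $|\Im\nu_*|<\frac12$. With limits taken as $k\to k_*$ in $L^+$ and $0<\arg(k-k_*)<\pi$, put
\begin{equation}\label{amp}
\begin{gathered}
h_*=\lim h,\quad
\varkappa^2=\lim 2h''=\frac{8|k_*-\alpha|}{\sqrt{k_*^2+A^2}},\quad
d_*=\lim\frac{\D(k)}{(\varkappa(k-k_*))^{i\nu_*}},\\
\A_\pm=\frac{2i\beta_\pm(k_*)}{\varkappa}\bigl(d_*e^{-ith_*}\bigr)^{\pm2}\,t^{-\frac12\mp i\nu_*},\qquad\varkappa>0.
\end{gathered}
\end{equation}
The existence of $d_*\ne0$ is shown in Appendix B. The letter $R$ stands for any quantity of size
\begin{equation}\label{R}
R=O\bigl(t^{-1+2|\Im\nu_*|}+t^{-1}\ln t\bigr).
\end{equation}

\begin{theorem}\label{th1}(Plane wave region)
Let Assumption \ref{as1} hold, and let Assumption \ref{as2} hold on a compact set of values $\xi>\sqrt2A$. Then the basic RH problem is solvable for large $t$, and uniformly on this set
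\begin{align*}
q(x,t)&=e^{2i(A^2t+F_\infty)}\Bigl[A+\frac{k_1+f_1}{2f_1}\A_+-\frac{k_1-f_1}{2f_1}\A_-\Bigr]+R,\\
q(-x,t)&=e^{2i(A^2t+\overline{F_\infty})}\Bigl[A-\frac{k_1-f_1}{2f_1}\overline{\A_+}+\frac{k_1+f_1}{2f_1}\overline{\A_-}\Bigr]+R,
\end{align*}
where $f_1=f(k_1)=-\sqrt{k_1^2+A^2}$.
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

\begin{remark}\label{dict}
In the notation of \cite{RS}, $\D=\delta/F$. Indeed, the difference of the logarithms of the two sides, divided by $f$, is entire and vanishes at infinity. So $F_\infty$ is the constant of \cite{RS}, and $d_*=e^{\chi(k_1,k_1)}\varkappa^{-i\nu_*}/F(k_1,k_1)$. By \eqref{refl}, the four correction terms above are, in order, those with coefficients $c_2,c_1,c_4,c_3$ in \cite{RS}. When $|\Im\nu_*|\ge\frac16$ the smaller term is absorbed into $R$, which accounts for the cases (a)--(c) there.
\end{remark}

\subsection{The modulated elliptic wave regions: $0<|\frac x{4t}|<\sqrt2A$}
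\begin{assumption}\label{as3}
The function $b_1$ has no zeros on the closed arc $\Sigma^+$, the function $b_2$ has none on the closed arc $\Sigma^-$, and $b_1(k_0)b_2(k_0)\notin(-\infty,0)$.
\end{assumption}

Since $r_1r_2/\rho=b_1b_2$, we can choose continuous branches of $\ln r_1$ on $\Sigma^+$ and of $\ln r_2$ on $\Sigma^-$ so that, near $k_0$,
\begin{equation}\label{branch}
\nu:=\frac1{2\pi}\bigl(\ln r_1+\ln r_2-\ln\rho\bigr)=\frac1{2\pi}\ln(b_1b_2),\qquad|\Im\nu(k_0)|<\frac12.
\end{equation}
The remaining freedom shifts $\omega$ by multiples of $2\pi$ and does not change $\D$. Define $\beta_\pm$, $\A_\pm$ and $R$ by \eqref{beta}--\eqref{R}, using this $\nu$ and replacing $r_j$ in \eqref{beta} by
\begin{equation}\label{rhat}
\hat r_1=-r_1,\qquad\hat r_2=-\frac1{r_1^2r_2}.
\end{equation}

Next let
\[
v(k)=\int_{iA}^k\frac{dz}{\gamma}\Big/\oint\frac{dz}\gamma,\qquad v_\infty=v(\infty),\qquad\tau=-2v(\alpha),
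\]
where the loop goes counterclockwise around $B$. Off $B\cup\Sigma$ the function $v$ is defined modulo $1$. The Riemann surface of $\gamma$ is the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and $\Im\tau>0$ by Riemann's bilinear relation. With $\eta=\frac{\Omega t+\omega}{2\pi}-\frac14$, put
\[
\Theta(z)=\sum_{n\in\mathbb Z}e^{2\pi inz+\pi in^2\tau},\qquad
g(z)=\frac{\Theta(z+\frac12+\eta)\,\Theta(\frac12)}{\Theta(z+\frac12)\,\Theta(\frac12+\eta)}.
\]
The solution of \eqref{model} is
\begin{equation}\label{N}
N=\frac12\begin{pmatrix}(p+p^{-1})\,g(v-v_\infty)&(p-p^{-1})\,g(-v-v_\infty)\\(p-p^{-1})\,g(v+v_\infty)&(p+p^{-1})\,g(-v+v_\infty)\end{pmatrix},
\end{equation}
where $p=\bigl(\frac{(k-iA)(k-\alpha)}{(k+iA)(k-\bar\alpha)}\bigr)^{1/4}$ and $p(\infty)=1$.

\begin{theorem}\label{th2}(Elliptic wave region)
Let Assumption \ref{as1} hold, let Assumption \ref{as3} hold on a compact set of values $\xi\in(0,\sqrt2A)$, and let $\varepsilon>0$. Then the basic RH problem is solvable for all large $t$ with $|\Theta(\eta+\frac12)|\ge\varepsilon$, and uniformly for these $\xi$ and $t$
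\begin{align*}
q(x,t)&=e^{2i(tH_\infty+G_\infty)}\bigl[(A+\Im\alpha)\,g(-2v_\infty)+N_{11}^2\A_+-N_{12}^2\A_-\bigr]+R,\\
q(-x,t)&=e^{2i(tH_\infty+\overline{G_\infty})}\,\overline{\bigl[(A+\Im\alpha)\,g(2v_\infty)-N_{21}^2\A_++N_{22}^2\A_-\bigr]}+R,
\end{align*}
where $N_{ij}$ are the entries of $N_+(k_0)$.
\end{theorem}
\begin{proof}
See Appendix C.
\end{proof}

\begin{remark}
As in Remark \ref{dict}, $\D=\delta/G$ in the notation of \cite{RS}, with the same $\omega$ and $G_\infty$. The constant $c$ of \cite{RS} is congruent to $\frac12-v_\infty$ by Appendix C(i). So our leading terms are those of \cite{RS}, where the branches of $\ln r_j$ are left unspecified. The restriction on $t$ is void unless $\frac{\Im\omega}{2\pi}\in(\mathbb Z+\frac12)\Im\tau$, in which case the leading term itself has poles in $t$.
\end{remark}

\begin{remark}\label{counter}
In \cite{RS} the exponent of the correction is $-\frac1{2\pi}\ln\rho(k_0)$ instead of \eqref{branch}. The local jump matrix in Appendix C there contains a factor $(r_1r_2)^{\sigma_3}$ to the right of $k_0$, which is not reflected in the exponent of the model.

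The difference affects the rate of decay. Take $q_0=A+\epsilon u$, with $u\le0$, $u\not\equiv0$ smooth and supported in a short interval $[0,y_0]$. One iteration of the Volterra equation gives, locally uniformly in $k$,
\begin{align*}
fa_{1,2}&=f\mp i\epsilon A\int u\,dy+O(\epsilon^2),\\
fb_{1,2}&=-\epsilon\int u(y)\bigl(k\cos2yf+if\sin2yf\bigr)dy+O(\epsilon^2).
\end{align*}
Fix $\xi$. For small $y_0$ and then small $\epsilon>0$, Assumptions \ref{as1} and \ref{as3} hold. Also $\rho=1+O(\epsilon^2)$ on $\mathbb R$, so the hypotheses of \cite{RS} hold, and the correction claimed there is $O(t^{-1/2+O(\epsilon^2)})$. But $\arg b_1b_2(k_0)$ has a nonzero limit as $\epsilon\to0$. Since $\beta_\pm\ne0$ and $\det N=1$, Theorem \ref{th2} shows that at least one of $q(\pm x,t)$ has a correction of the larger exact order $t^{-1/2+|\Im\nu_*|}$.
\end{remark}

\appendix
\section{Appendix A}
Proof of Proposition \ref{phase}.

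\medskip\noindent\textbf{The root $k_0$.} Regard $k_0\in[-\xi,0]$ as a variable in \eqref{alpha}, and cut $s$ for the moment along $[\bar\alpha,\alpha]$. Note that $(\Im\alpha)^2\ge A^2-\xi^2/2>0$. The integral in \eqref{k0} equals $2i\mathcal I(k_0)$, where
\[
\mathcal I(k_0)=\int_0^A\frac{\Re[(iy-k_0)s(iy)]}{\sqrt{A^2-y^2}}\,dy.
\]
For $k_0=-\xi$ we have $s=f$, so $\mathcal I=\xi A>0$. For $k_0>-\xi$ we have $\Re\alpha<0$, so $s(iy)$ lies in the open first quadrant. In particular $\mathcal I(0)<0$. Differentiation of \eqref{alpha} gives
\[
\partial_{k_0}\bigl[(k-k_0)s(k)\bigr]=-\frac{|k_0-\alpha|^2}{s(k)},
\]
whence $\mathcal I'<0$. This proves (i).

\medskip\noindent\textbf{The periods.} In both regions $(k-k_*)s=k^2+\xi k+\frac12A^2+O(k^{-1})$, so $h'=4k+4\xi+O(k^{-2})$. For $h=\theta$, assertion (iii) is evident. In the elliptic region the period of $dh$ around $B$ vanishes by \eqref{k0}. As there is no residue at infinity, the period around the other cut vanishes too. Hence $h$ is single valued and $h(-iA)=0$. It follows that $h(\bar k)=\overline{h(k)}$ and that $h(\alpha)=h(\bar\alpha)$ is real. Since $h'$ changes sign across the cuts, $h_++h_-$ is constant on each of them. This gives (iii) for any symmetric position of the cut in the left half-plane.

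Consequently $|\Im h|$ is continuous in $\mathbb C$, is independent of that position, vanishes on $\mathbb R$, and is harmonic where it is positive.

\medskip\noindent\textbf{The imaginary axis.} Let $k=iy$ with $y>0$, on the right side of $B$ if $y<A$. The points $k_*,\alpha,\bar\alpha$ lie in the left half-plane, so
\[
\arg[(k-k_*)s]=\arg(k-k_*)+\tfrac12\arg(k-\alpha)+\tfrac12\arg(k-\bar\alpha)
\]
increases with $y$ from $0$ and stays below $\pi$. We have $\frac d{dy}\Im h=\Re h'$. For $y<A$, where $f>0$, this derivative starts positive and changes sign at most once. For $y>A$, where $f=i|f|$, it is positive. Since $\Im h$ vanishes at $0$ and at $iA$, it vanishes nowhere else on the positive imaginary axis.

\medskip\noindent\textbf{The zero set.} In $\mathbb C^+$ the set $\{\Im h=0\}$ consists of analytic curves, which can end only at critical points, branch points or infinity. The local expansions of $h$ show that exactly one curve ends at each of $k_*$, $iA$ and $\infty$. Three curves end at $\alpha$ in the elliptic region, and one ends at $\alpha=k_2$ in the plane wave region. By the maximum principle, these curves and $\mathbb R$ enclose no bounded domain.

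In the elliptic region, therefore, no curve returns to $\alpha$, and the three curves from $\alpha$ end at $k_0$, $iA$ and $\infty$. In the plane wave region $k_1$ is not joined to $k_2$, so one of them is joined to $iA$ and the other to $\infty$. The curves cross neither each other nor the imaginary axis, so it is $k_2$ that is joined to $iA$. This proves (ii).

Finally, move the cut to $\Sigma$. Since $h'<0$ on $(-\infty,k_*)$, we have $\Im h<0$ in $L^+$. The sign changes across $\ell^+$, where $h$ is analytic and $h'\neq0$. It does not change across $\Sigma^+$, because $h_++h_-$ is real there. This proves (iv). \qed

\section{Appendix B}
Proof of Theorem \ref{th1}.

\medskip\noindent(i) \emph{The parabolic cylinder matrix.}
Let $D_a$ be the parabolic cylinder function, and put $W_a^\phi(z)=e^{-ia\phi}D_a(e^{i\phi}z)$. The classical expansion and connection formulas \cite[\S\S16.5--16.52]{WW} read
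\begin{gather}
W_a^\phi(z)=z^a\exp\bigl(-\tfrac14e^{2i\phi}z^2\bigr)\bigl(1+O(z^{-2})\bigr),\qquad|\arg z+\phi|<\tfrac{3\pi}4,\label{Was}\\
W_a^{\pm\pi/4}-W_a^{\mp3\pi/4}=\frac{\sqrt{2\pi}}{\Gamma(-a)}\,e^{\pm\frac{i\pi}4(2a+3)}\,W_{-a-1}^{\mp\pi/4}.\label{Wcon}
\end{gather}
The expansion is uniform in closed subsectors and locally uniform in $a$.

Let $r_1,r_2,\nu$ satisfy $\rho=1+r_1r_2=e^{-2\pi\nu}$ and $|\Im\nu|<1$. By the reflection formula for $\Gamma$, the numbers \eqref{beta} satisfy
\begin{equation}\label{refl}
r_1\beta_+=\frac{\sqrt{2\pi}\,e^{-\frac{\pi\nu}2-\frac{i\pi}4}}{\Gamma(-i\nu)},\qquad
r_2\beta_-=\frac{\sqrt{2\pi}\,e^{-\frac{\pi\nu}2-\frac{3i\pi}4}}{\Gamma(i\nu)}.
\end{equation}
Consider the matrix
\[
\Pi(z)=\begin{pmatrix}W^{\pi/4}_{i\nu}&\beta_+W^{-\pi/4}_{-i\nu-1}\\[3pt]\beta_-W^{\pi/4}_{i\nu-1}&W^{-\pi/4}_{-i\nu}\end{pmatrix},
\]
which is entire in $z$ and holomorphic in the parameters. By \eqref{Wcon}, \eqref{beta} and \eqref{refl},
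\[
\Pi u_1=\begin{pmatrix}W^{-3\pi/4}_{i\nu}\\[3pt]\beta_-W^{-3\pi/4}_{i\nu-1}\end{pmatrix},\qquad
\Pi u_2=\begin{pmatrix}\beta_+W^{3\pi/4}_{-i\nu-1}\\[3pt]W^{3\pi/4}_{-i\nu}\end{pmatrix}.
\]
Therefore \eqref{Was} gives, as $z\to\infty$,
\begin{equation}\label{Pias}
\Pi\,T=\begin{pmatrix}1+O(z^{-2})&\beta_+z^{-1}+O(z^{-3})\\\beta_-z^{-1}+O(z^{-3})&1+O(z^{-2})\end{pmatrix}z^{i\nu\sigma_3}e^{-\frac{iz^2}4\sigma_3}
\end{equation}
in each of the following cases:
\begin{gather*}
T=I,\ \ |\arg z|<\tfrac\pi2;\qquad T=T^\pm,\ \ 0<\pm\arg z<\pi;\\
T=(u_1,u_2/\rho),\ \ \tfrac\pi2<\arg z\le\pi;\qquad T=(u_1/\rho,u_2),\ \ -\pi\le\arg z<-\tfrac\pi2.
\end{gather*}
In the last two cases, the factor $\rho=e^{-2\pi\nu}$ arises from shifting $\arg z$ by $2\pi$. Since \eqref{Pias} covers all directions, $\det\Pi=1$ by Liouville's theorem.

\medskip\noindent(ii) \emph{The parametrix at $k_*$.}
In the disc write $h=h_*+\zeta^2/4$, where $\zeta$ is conformal and $\zeta'(k_*)=\varkappa$. The lens boundaries meet the circle inside the four open quadrants of the $\zeta$-plane. Put
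\[
d(k)=\D(k)\,\zeta(k)^{-i\nu(k)}.
\]
Both $\ln\D$ and $i\nu\ln\zeta$ have the additive jump $-2\pi\nu(k)$ to the left of $k_*$. So $\ln d$ is single valued in the punctured disc. It grows at most logarithmically, so it is holomorphic, and $d(k_*)=d_*\neq0$.

With $z=\sqrt t\,\zeta(k)$ and $\Lambda=d(k)\,t^{-i\nu(k)/2}e^{-ith_*}$, formula \eqref{Z} becomes
\[
Z=N\Lambda^{\sigma_3}z^{i\nu\sigma_3}e^{-\frac{iz^2}4\sigma_3}.
\]
In the disc we take
\begin{equation}\label{Ploc}
P=N\Lambda^{\sigma_3}\Pi(z),
\end{equation}
where $\Pi$ has the parameters $r_1(k),r_2(k),\nu(k)$. This matrix is holomorphic in $k$.

Let $\mu=|\Im\nu_*|<\frac12$, and let $\mu'$ be the maximum of $|\Im\nu(k)|$ on the closed disc. Choose the disc so small that
\begin{equation}\label{small}
3\bigl(\tfrac12-\mu'\bigr)>1-2\mu.
\end{equation}
In particular $\mu'<\frac12$. Since $\Lambda^{\pm2}=O(t^{\mu'})$, formula \eqref{Pias} shows that on the circle
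\begin{equation}\label{Jloc}
J=PTZ^{-1}=I+\frac{\B(k)}{k-k_*}+O(t^{-1}).
\end{equation}
Here $\B=\B_++\B_-$ is holomorphic in the disc, with
\[
\B_\pm=\frac{(k-k_*)\,\beta_\pm\Lambda^{\pm2}}{\sqrt t\,\zeta}\,N\sigma_\pm N^{-1},\qquad
\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]

\medskip\noindent(iii) \emph{The error.}
By \eqref{expsmall} and \eqref{Jloc}, $J-I=O(\delta)$ in $L^1\cap L^\infty(\hat\Gamma)$, where $\delta=t^{-1/2+\mu'}$. We use the standard small-norm theorem (see \cite[\S7]{DKMVZ}). If $C_-$ is the boundary value from the right of the Cauchy operator on $\hat\Gamma$, then for small $\delta$ the equation $E_-=I+C_-(E_-(J-I))$ is solved in $I+L^2$ by its Neumann series, and
\[
E(k)=I+\frac1{2\pi i}\int_{\hat\Gamma}\frac{E_-(z)(J(z)-I)}{z-k}\,dz
\]
solves the jump problem. On the rays $J-I$ is analytic and has Gaussian decay, so $E=I+O(k^{-1})$ uniformly. By \eqref{E}, the basic RH problem is solvable.

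On the clockwise circle,
\[
C_-\Bigl(\frac{\B}{k-k_*}\Bigr)=-\frac{\B(k)-\B(k_*)}{k-k_*}.
\]
Keeping two terms of the Neumann series and taking residues, we get
\[
E_1=-\frac1{2\pi i}\int_{\hat\Gamma}E_-(J-I)\,dk=\B(k_*)-\B'(k_*)\B(k_*)+O(t^{-1}+\delta^3).
\]
By \eqref{small}, $\delta^3=O(t^{-1+2\mu})$. Moreover, $\B_\pm$ is $t^{-1/2\mp i\nu(k)}$ times a uniformly bounded holomorphic matrix. So at $k_*$
\[
\B_\pm'=\mp i\nu'\ln t\cdot\B_\pm+O(t^{-\frac12+\mu}),\qquad\B_\pm^2=0,\qquad\B_\pm\B_\mp=O(t^{-1}).
\]
Thus $\B'(k_*)\B(k_*)$ is of the size \eqref{R}, and
\begin{equation}\label{E1}
2iE_1=N(k_*)\begin{pmatrix}0&\A_+\\\A_-&0\end{pmatrix}N(k_*)^{-1}+R.
\end{equation}
The $(12)$ and $(21)$ entries of this product are
\[
N_{11}^2\A_+-N_{12}^2\A_-\qquad\text{and}\qquad-N_{21}^2\A_++N_{22}^2\A_-.
\]
For $N=\E$ we have $N_{11}^2=N_{22}^2=\frac{k+f}{2f}$, $N_{12}^2=N_{21}^2=\frac{k-f}{2f}$, and $2i(N_1)_{12}=2i(N_1)_{21}=A$. Now \eqref{rec2} gives the theorem. \qed

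\section{Appendix C}
Proof of Theorem \ref{th2}.

We check \eqref{N} and construct $P$ in the three discs. The error analysis is then that of Appendix B.

\medskip\noindent(i) \emph{The matrix $N$.}
The function $\Theta$ has simple zeros exactly at $\frac{1+\tau}2+\mathbb Z+\tau\mathbb Z$. It satisfies $\Theta(z+1)=\Theta(z)$ and $\Theta(z+\tau)=e^{-2\pi iz-\pi i\tau}\Theta(z)$. Hence
\[
g(0)=1,\qquad g(z+1)=g(z),\qquad g(z+\tau)=e^{-2\pi i\eta}g(z),
\]
and $g$ has at most simple poles, at $z\equiv\tau/2$. On both cuts $p_+=ip_-$. Modulo $1$, we have $v_++v_-=0$ on $B$ and $v_++v_-=-\tau$ on $\Sigma$. Since $ie^{2\pi i\eta}=e^{i(\Omega t+\omega)}$, the jumps \eqref{model} follow.

On the torus, $p^2=(k-iA)(k-\alpha)/\gamma$ is a function of degree two. Its poles are $-iA$ and $\bar\alpha$, where $v\equiv\frac12$ and $v\equiv\frac12-\frac\tau2$. One zero of $p^2-1$ is at $v=v_\infty$. By Abel's theorem the other is at $v\equiv\frac\tau2-v_\infty$. Interchanging the sheets, we see that $p^2+1$ vanishes at $v\equiv\frac\tau2+v_\infty$. These zeros cancel the poles of $g$ in \eqref{N}.

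Finally, $\frac12(p-p^{-1})=\frac{A+\Im\alpha}{2ik}+O(k^{-2})$. So $N(\infty)=I$ and
\begin{equation}\label{N1}
2i(N_1)_{12}=(A+\Im\alpha)\,g(-2v_\infty),\qquad2i(N_1)_{21}=(A+\Im\alpha)\,g(2v_\infty).
\end{equation}
The matrix $N$ depends on $t$ only through $\eta$, and is $1$-periodic in $\eta$, while $\Im\eta$ is independent of $t$. So away from the branch points $N$ is uniformly bounded when $|\Theta(\eta+\frac12)|\ge\varepsilon$.

\medskip\noindent(ii) \emph{The parametrix at $k_0$.}
Continue $N$, $h$, $\ln\D$ and $Z$ analytically from $L^+$ clockwise around $k_0$, up to the real axis on the left of $k_0$. Mark the continuations by hats. The jump relations of $N$ and $h$ are the same on $\Sigma^+$ and $\Sigma^-$, so $\hat N$ and $\hat h$ are holomorphic in the disc. By \eqref{jumps}, $\hat Z=ZQ$, where
\[
Q=I\ \text{ in }L^+,\qquad Q=K\ \text{ to the right of }\Sigma,\qquad Q=(r_1r_2)^{\sigma_3}\ \text{ in }L^-.
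\]
Likewise $\ln\hat\D=\ln\D+\ln r_1+\ln r_2$ in $L^-$. So the additive jump of $\ln\hat\D$ to the left of $k_0$ is $-2\pi\nu$, with $\nu$ as in \eqref{branch}.

Form $\hat u_j$ and $\hat\rho$ from the coefficients \eqref{rhat}. Then $\hat\rho=\rho/(r_1r_2)=e^{-2\pi\nu}$ and
\[
K^{-1}e_1=-r_1e_2,\quad K^{-1}e_2=e_1/r_1,\quad K^{-1}u_1=\hat u_1,\quad K^{-1}u_2=r_1r_2\hat u_2.
\]
Insert these in \eqref{table}. On the circle, the matrix $\hat T=K^{-1}TQ$ equals
\[
\begin{array}{ll}
(\hat u_1,\hat u_2/\hat\rho)\ \text{ and }\ (\hat u_1/\hat\rho,\hat u_2)&\text{in the upper and lower lens of }(-\infty,k_0),\\
(\hat u_1,e_2)\ \text{ and }\ (e_1,\hat u_2)&\text{in the lenses of }\Sigma^+\text{ and }\Sigma^-,\\
I&\text{elsewhere}.
\end{array}
\]
This is the plane wave table for $\hat r_1,\hat r_2$, and $ZT^{-1}=\hat Z\hat T^{-1}K^{-1}$. So Appendix B(ii) applies to the hatted objects. We take $P$ to be the matrix \eqref{Ploc} built from them, multiplied on the right by the holomorphic matrix $K^{-1}$. Then \eqref{Jloc} holds with $\hat N$ in place of $N$, and $\hat N(k_0)=N_+(k_0)$.

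\medskip\noindent(iii) \emph{The parametrices at $\alpha$ and $\bar\alpha$.}
Near $\alpha$ define a conformal coordinate $\zeta$ by $i(h-h(\alpha))=-\frac23\zeta^{3/2}$, with $\Sigma^+$ mapped to the negative axis. By Proposition \ref{phase}, $L^+$ corresponds to $\frac\pi3<\arg\zeta<\pi$. Put $z=t^{2/3}\zeta$.

For $F_0=\Ai(z)$ and $F_\pm=e^{\pm i\pi/6}\Ai(e^{\pm2\pi i/3}z)$, let $y_j=2\sqrt\pi\,(F_j,F_j')^{\mathsf T}$. The Airy connection formula is $y_-=y_+-iy_0$, and
\[
y_0=\begin{pmatrix}z^{-1/4}(1+O(z^{-3/2}))\\-z^{1/4}(1+O(z^{-3/2}))\end{pmatrix}e^{-\frac23z^{3/2}},\qquad|\arg z|<\pi;
\]
see \cite[\S\S9.2, 9.7]{NIST}. Put $Y=(y_+,-iy_0)$ and $T_1=r_1^{\sigma_3/2}Tr_1^{-\sigma_3/2}$, which is the table \eqref{table} with $r_1=1$. Going clockwise around the circle from the left side of $\Sigma^+$, the matrix $YT_1$ equals
\[
(y_-,-y_+),\qquad(y_-,-iy_0),\qquad(y_+,-iy_0),\qquad(y_+,y_-).
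\]
Each column is used inside the sector of validity of its expansion. Hence on the circle
\[
YT_1=Y_0\,e^{-\frac23z^{3/2}\sigma_3}\bigl(I+O(t^{-1})\bigr)e^{\frac23z^{3/2}\sigma_3},\quad
Y_0=z^{-\sigma_3/4}\begin{pmatrix}1&-i\\1&i\end{pmatrix}e^{\frac23z^{3/2}\sigma_3}.
\]
Both $Y_0$ and $Zr_1^{-\sigma_3/2}$ have the jump $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ on $\Sigma^+$ and at most fourth-root singularities at $\alpha$. Therefore
\[
P=Zr_1^{-\sigma_3/2}\,Y_0^{-1}\,Y\,r_1^{\sigma_3/2}
\]
is holomorphic in the disc. On the circle the matrix
\[
Zr_1^{-\sigma_3/2}e^{-\frac23z^{3/2}\sigma_3}=N\bigl(\D r_1^{-1/2}e^{-ith(\alpha)}\bigr)^{\sigma_3}
\]
and its inverse are bounded, since $h(\alpha)$ is real. So $J=PTZ^{-1}=I+O(t^{-1})$ there.

The map $W(k)\mapsto\sigma_2\overline{W(\bar k)}\sigma_2$ fixes $e^{-ith\sigma_3}$. It carries the lower half of \eqref{table} to the upper half, with $\overline{r_2(\bar k)}$ in place of $r_1$. The same construction therefore works at $\bar\alpha$.

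\medskip
The two new circles add only $O(t^{-1})$ to $J-I$. Appendix B(iii) thus gives solvability and \eqref{E1}, with $N_+(k_0)$ in place of $N(k_*)$. Together with \eqref{N1} and \eqref{rec2}, this proves the theorem. \qed

\begin{remark}\label{border}
On a ray with $b_1(k_0)b_2(k_0)<0$ the correction does not decay. Choose the branches so that $\Im\nu_*=\frac12$. Then $\B_+=\lambda\,nn^\perp$, where $n=(\hat N_{11},\hat N_{21})^{\mathsf T}$, $n^\perp=(-\hat N_{21},\hat N_{11})$, and $|\lambda(k_0)|\ne0$ is independent of $t$. The problem with jump $I+\B_+/(k-k_0)$ on the circle is solved exactly by the function equal to $I+\B_0/(k-k_0)$ outside it, where
\[
\B_0=\frac{\B_+}{1-\lambda\,n^\perp n'}\Big|_{k=k_0}.
\]
Suppose this denominator and $\Theta(\eta+\frac12)$ stay away from zero. If the disc is small, dividing $E$ by this solution leaves a small-norm problem, so $E_1=\B_0+o(1)$. A term of order one is then added to the elliptic wave.
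\end{remark}

\end{document}
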